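\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\rn}{\mathbb{R}^{2m}}
\newcommand{\vol}{\mathrm{vol}}

\title{Prescribing the volume and the asymptotic behavior of constant $Q$-curvature metrics on $\rn$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Hyder and Martinazzi on the problem
$$(-\Delta)^m u=\pm(2m-1)!\,e^{2mu}\quad\text{in }\rn,\qquad \int_{\rn}e^{2mu}dx=V,\qquad m\ge 2.$$
The theorem provides solutions with prescribed polynomial behavior at infinity, for every $V\in(0,\vol(S^{2m}))$ in the positive case and for every $V>0$ in the negative case. We treat both signs at once by minimizing a free energy among densities bounded from above and from below. The only a priori estimate comes from the inequality $st\le s\log s+e^t$. No blow-up analysis, Pohozaev identity or Moser--Trudinger inequality is needed.
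\end{abstract}

\section{Introduction}

This note concerns smooth solutions of
\begin{equation}\label{eq}
(-\Delta)^m u=\pm(2m-1)!\,e^{2mu}\quad\text{in }\rn
\end{equation}
subject to
\begin{equation}\label{volume}
\int_{\rn}e^{2mu}dx=V<\infty.
\end{equation}
In geometric terms, the metric $e^{2u}|dx|^2$ is required to have $Q$-curvature $\pm(2m-1)!$ and volume $V$. We speak of the positive and the negative case according to the sign in \eqref{eq}, and with the same sign we set
\begin{equation}\label{alpha}
\alpha:=\pm\frac{2V}{\vol(S^{2m})}.
\end{equation}

For $m=1$ the only solutions in the positive case come from the round sphere, by a theorem of W. Chen and C. Li \cite{CL}. For $m\ge2$, on the contrary, A. Chang and W. Chen \cite{CC} found solutions of any volume $V<\vol(S^{2m})$. The possible behaviors at infinity were described by C-S. Lin and L. Martinazzi.

\medskip

\noindent\textbf{Theorem A (\cite{Lin}, \cite{M1}, \cite{M2})} \emph{For each solution $u$ of \eqref{eq}-\eqref{volume} there is a polynomial $P$, bounded from below and with $\deg P\le 2m-2$, such that $u(x)=-P(x)-(\alpha+o(1))\log|x|$ as $|x|\to\infty$.}

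\medskip

In the opposite direction, J. Wei and D. Ye \cite{WY} prescribed both $V$ and $P$ in the positive case, for $m=2$ and $P$ a positive definite quadratic form. A. Hyder and L. Martinazzi then obtained the following general result.

\medskip

\noindent\textbf{Theorem B (\cite[Theorems 1.1 and 1.2]{HM})} \emph{Let $m\ge 2$, and let $P$ be a polynomial with $\deg P\le 2m-2$ and
\begin{equation}\label{radial}
x\cdot\nabla P(x)\to\infty\quad\text{as }|x|\to\infty.
\end{equation}
Let $0<V<\vol(S^{2m})$ in the positive case, and $V>0$ in the negative case. Then some solution of \eqref{eq}-\eqref{volume} satisfies, for a constant $C\in\mathbb{R}$,
\begin{equation}\label{asym}
u(x)=-\alpha\log|x|-P(x)+C+o(1)\quad\text{as }|x|\to\infty.
\end{equation}}

The proof in \cite{HM} combines the Leray--Schauder theorem with weighted Sobolev spaces, a quantization theorem for blowing-up solutions, a Pohozaev identity and the Kelvin transform. Later A. Hyder \cite{H} gave a shorter, variational argument. It is written for odd dimensions and assumes only $P(x)\to\infty$, and he notes that this assumption suffices in even dimensions too. His argument moves the problem to the sphere, and it rests on Beckner's sharp inequality \cite{B} and on the conformal covariance and regularity theory of the Paneitz operator. Related results for non-constant curvature are due to M. Li and B. Ma \cite{LM}, who use a weighted Moser--Trudinger--Adams inequality, and to X. Huang, D. Ye and F. Zhou \cite{HYZ}, who treat non-positive curvature by a fixed point method and the local bounds of \cite{HM}.

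Our purpose is to prove Theorem B with none of these tools. In place of \eqref{radial} we only assume
\begin{equation}\label{growth}
\frac{P(x)}{\log|x|}\to\infty\quad\text{as }|x|\to\infty.
\end{equation}
Integration along rays shows that \eqref{radial} implies \eqref{growth} (see Section \ref{rays}), so Theorem B is contained in the next two statements.

\begin{thm}\label{positive}
Let $m\ge2$ and let $P$ be a polynomial with $\deg P\le 2m-2$ satisfying \eqref{growth}. In the positive case, for every $V\in(0,\vol(S^{2m}))$ Problem \eqref{eq}-\eqref{volume} has a solution $u\in C^\infty(\rn)$ with the expansion \eqref{asym}.
\end{thm}

\begin{thm}\label{negative}
Let $m$ and $P$ be as in Theorem \ref{positive}. In the negative case, for every $V>0$ Problem \eqref{eq}-\eqref{volume} has a solution $u\in C^\infty(\rn)$ with the expansion \eqref{asym}.
\end{thm}

For polynomials, \eqref{growth} is equivalent to $P(x)\to\infty$ (see \cite{G}; we do not use this). So these statements are the ones indicated in \cite{H}, and our contribution is the proof. Besides textbook integration theory and weak compactness in $L^2$, it uses only the fundamental solution of $(-\Delta)^m$ and interior elliptic regularity.

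We take as unknown the normalized volume density and minimize its free energy. This point of view comes from the statistical mechanics of point vortices, see Caglioti--Lions--Marchioro--Pulvirenti \cite{CLMP} and Kiessling \cite{K1}. It was applied to the Gauss curvature by Chanillo--Kiessling \cite{CK} and to the $Q$-curvature by Kiessling \cite{K2}, where the threshold $\vol(S^{2m})$ already appears. Recently Li--Li--Wei--Yang \cite[Section 4]{LLWY} obtained radial solutions of a singular version of \eqref{eq} from a free energy on the line, which they vary along a segment of densities, as we do below. Our estimate \eqref{entropy} is a dual form of the estimate of Br\'ezis--Merle \cite{BM}; once integrated, it is the easy subcritical case of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{B}, \cite{CaLo}. Imposing an artificial bound on the density and removing it afterwards is also a classical device, see Auchmuty--Beals \cite{AB}.

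The argument is short because of the way these ingredients fit together. Among densities bounded from above and from below, the existence of a minimizer and its first variation are immediate. Estimate \eqref{entropy}, used pointwise, then controls the potential of the minimizer independently of the imposed bounds, and this makes the bounds irrelevant.

\medskip

\noindent\textbf{Notation} Integrals with no specified domain are taken over $\rn$. We write $B_r$ for the ball of radius $r$ centered at the origin, and $\alpha^+:=\max\{\alpha,0\}$.

\section{Strategy of the proof of Theorems \ref{positive} and \ref{negative}}

In both theorems $\alpha<2$. We can therefore fix a number $\beta$ with
\begin{equation}\label{beta}
m\alpha^+<\beta<2m.
\end{equation}
This is the only use of the restriction on $V$. Define a probability measure $\mu$ on $\rn$ by
$$d\mu=k(x)\,dx,\qquad k(x):=\frac1Z\,(1+|x|)^{-2m\alpha}e^{-2mP(x)},$$
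where $Z>0$ is the normalizing constant. By \eqref{growth}, $k$ decays faster than any power of $|x|$. Set also
$$G(x,y):=\log\frac{(1+|x|)(1+|y|)}{|x-y|},\qquad Tf(x):=\int G(x,y)f(y)\,d\mu(y).$$
The kernel $G$ is symmetric, and $G\ge0$ because $|x-y|\le|x|+|y|$.

\begin{lem}\label{kernel}
We have
$$A:=\sup_{x\in\rn}\int e^{\beta G(x,y)}d\mu(y)<\infty.$$
In particular the functions $G(x,\cdot)$, $x\in\rn$, are bounded in $L^2(\mu)$, and $Tf$ is a bounded function for every $f\in L^2(\mu)$.
\end{lem}

\begin{proof}
From $1+|x|\le(1+|y|)(1+|x-y|)$ we get $e^{G(x,y)}\le(1+|y|)^2(1+|x-y|^{-1})$. The function $h(y):=(1+|y|)^{2\beta}k(y)$ is bounded and integrable. Separating the regions $|x-y|\ge1$ and $|x-y|<1$ gives
$$\int e^{\beta G(x,y)}d\mu(y)\le 2^\beta\int h\,dy+2^\beta\sup h\int_{B_1}\frac{dz}{|z|^\beta},$$
which is finite since $\beta<2m$. The remaining claims follow from $\beta^2G^2\le2e^{\beta G}$ and the Cauchy--Schwarz inequality.
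\end{proof}

For $f\in L^2(\mu)$ we can now define the bounded probability density
$$\Phi(f):=\frac{e^{2m\alpha Tf}}{\int e^{2m\alpha Tf}d\mu}.$$

\begin{lem}\label{reduction}
If $f=\Phi(f)$, then $u:=\frac1{2m}\log(Vfk)$ is a smooth solution of \eqref{eq}-\eqref{volume} and satisfies \eqref{asym}.
\end{lem}

\begin{proof}
Since $e^{2mu}dx=Vf\,d\mu$, condition \eqref{volume} holds. By the definitions of $k$, $\Phi$ and $G$, there are constants $C_1,C_2$ such that
\begin{align}
u(x)&=\alpha Tf(x)-\alpha\log(1+|x|)-P(x)+C_1\label{u1}\\
&=\frac{\alpha}{V}\int\log\frac1{|x-y|}\,e^{2mu(y)}dy-P(x)+C_2.\label{u2}
\end{align}
As $e^{2mu}=Vfk$ is bounded and decays rapidly, \eqref{u2} shows that $u$ is continuous. Recall that
$$(-\Delta)^m\log\frac1{|x|}=\frac{(2m-1)!}{2}\vol(S^{2m})\,\delta_0\quad\text{in }\rn.$$
Since $\Delta^mP=0$, it follows from \eqref{u2} and \eqref{alpha} that $u$ solves \eqref{eq} in the sense of distributions. The right-hand side of \eqref{eq} is locally bounded, so interior $L^p$ estimates give $u\in C^1$, and Schauder estimates then give $u\in C^\infty(\rn)$.

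Finally, $G(x,y)\to\log(1+|y|)$ as $|x|\to\infty$ for every $y$. The functions $G(x,\cdot)f$ are bounded in $L^2(\mu)$, hence uniformly integrable. By Vitali's theorem
$$\lim_{|x|\to\infty}Tf(x)=\int\log(1+|y|)f(y)\,d\mu(y)\in\mathbb{R},$$
and \eqref{asym} follows from \eqref{u1}.
\end{proof}

To find a fixed point of $\Phi$, we consider for $M\ge 0$ the convex set
$$X_M:=\Big\{f\in L^2(\mu):\ e^{-M}\le f\le e^M,\ \int f\,d\mu=1\Big\},$$
which contains the constant $1$, and on it the free energy
$$F(f):=\int f\log f\,d\mu-m\alpha\int f\,Tf\,d\mu.$$
The next lemma is a routine application of the direct method, carried out in Section \ref{direct}.

\begin{lem}\label{minimum}
For every $M\ge0$ the functional $F$ attains its minimum on $X_M$.
\end{lem}

The key point is the following bound, which we prove in Section \ref{apriori}.

\begin{prop}\label{bound}
There is a constant $L\ge0$, independent of $M$, such that every $f\in X_M$ with $F(f)\le F(1)$ satisfies $0\le Tf\le L$ in $\rn$.
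\end{prop}

\noindent\emph{Proof of Theorems \ref{positive} and \ref{negative}.} Take $M:=2m|\alpha|L$, let $f$ minimize $F$ on $X_M$, and put $g:=\Phi(f)$. Since $F(f)\le F(1)$, Proposition \ref{bound} shows that the oscillation of $2m\alpha Tf$ is at most $M$. Hence $e^{-M}\le g\le e^M$, that is, $g\in X_M$. The segment from $f$ to $g$ therefore lies in $X_M$, and by minimality and the symmetry of $G$,
\begin{align*}
0\le\frac{d}{dt}\Big|_{t=0^+}F\big(f+t(g-f)\big)&=\int(1+\log f-2m\alpha Tf)(g-f)\,d\mu\\
&=\int(\log f-\log g)(g-f)\,d\mu.
\end{align*}
Differentiation under the integral is allowed because $\log f$ and $\log g$ are bounded. In the last step we used that $2m\alpha Tf-\log g$ is constant and that $\int(g-f)\,d\mu=0$.

The last integrand is negative wherever $f\ne g$. Thus $f=g$ almost everywhere, so $g=\Phi(g)$, and Lemma \ref{reduction} applied to $g$ gives the required solution.\hfill$\square$

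\section{The a priori estimate and proof of Proposition \ref{bound}}\label{apriori}

For $s>0$ and $t\in\mathbb{R}$ we have $t-\log s\le e^{t-\log s}$, that is,
$$st\le s\log s+e^t.$$
Let $f\in X_M$. Choosing $s=f(y)$ and $t=\beta G(x,y)$, and integrating with respect to $d\mu(y)$, we obtain from Lemma \ref{kernel}
\begin{equation}\label{entropy}
0\le\beta\,Tf(x)\le\int f\log f\,d\mu+A\quad\text{for every }x\in\rn.
\end{equation}
Now assume that $F(f)\le F(1)$ and set $\tau:=\sup Tf$, which is finite by Lemma \ref{kernel}. Since $f$ is a probability density, $0\le\int f\,Tf\,d\mu\le\tau$. Hence \eqref{entropy} yields
$$\beta\tau\le F(f)+m\alpha\int f\,Tf\,d\mu+A\le F(1)+m\alpha^+\tau+A.$$
By \eqref{beta} we conclude that
$$0\le\tau\le L:=\frac{F(1)+A}{\beta-m\alpha^+},$$
and $L$ depends neither on $f$ nor on $M$.\hfill$\square$

\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{minimum}}\label{direct}

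The set $X_M$ is bounded, closed and convex in $L^2(\mu)$. So, after passing to a subsequence, a minimizing sequence $(f_j)$ converges weakly to some $f\in X_M$. By the convexity of $s\log s$,
$$\int f_j\log f_j\,d\mu\ge\int f\log f\,d\mu+\int(1+\log f)(f_j-f)\,d\mu,$$
and the last integral tends to $0$ because $\log f$ is bounded. By Lemma \ref{kernel}, $Tf_j\to Tf$ pointwise and boundedly, hence strongly in $L^2(\mu)$. Therefore $\int f_j\,Tf_j\,d\mu\to\int f\,Tf\,d\mu$, and $F(f)\le\liminf_j F(f_j)$.\hfill$\square$

\subsection{Condition \eqref{radial} implies \eqref{growth}}\label{rays}

Given $N>0$, choose $R$ such that $x\cdot\nabla P(x)\ge N$ for $|x|\ge R$. Then $\frac{d}{dr}P(r\omega)\ge N/r$ for $r\ge R$ and $|\omega|=1$, so that
$$P(x)\ge\min_{\partial B_R}P+N\log\frac{|x|}{R}\quad\text{for }|x|\ge R.$$
As $N$ is arbitrary, \eqref{growth} follows.\hfill$\square$

\end{document}
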